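\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\EVI}{\mathrm{EVI}_\lambda}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Geo}{Geo}

\title{Gradient flows of convex functions via the symmetry of the first variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In a complete metric space, a geodesically convex function need not generate a gradient flow in the sense of the evolution variational inequality. Ohta and P\'alfia isolated a first-order symmetry of the distance, called commutativity, which yields such flows when the squared distance is also semiconvex. We prove that commutativity suffices by itself: no second-order bound on the distance, no compactness and no continuity of the function are required. A weak and local form of the condition is enough. This form holds in the Wasserstein space over any separable Hadamard space, any complete locally finite Euclidean polyhedron and any complete Riemannian manifold.
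\end{abstract}

\tableofcontents

\section{Introduction}

Since the works of K\=omura, Crandall--Pazy and Brezis \cite{Komura,CP,Brezis}, it is known that every proper lower semicontinuous convex function on a Hilbert space generates a semigroup of contractions. More generally, the subgradient curves $u$ of a $\lambda$-convex function $f$ are characterized by the \emph{evolution variational inequality}
\begin{equation}\label{eq:EVI}
\frac12\frac{d^+}{dt}d^2(u_t,z)+\frac{\lambda}{2}d^2(u_t,z)\leq f(z)-f(u_t),\qquad t>0,\ z\in\dom f,
\end{equation}
where $d^+/dt$ is the upper right derivative. This inequality makes sense in any metric space $(X,d)$, and it implies uniqueness, contraction and the energy identity \cite{AGS,MS}. The difficult point is existence. One would like to know in which spaces
\begin{equation}\label{eq:generation}
f\text{ is $\lambda$-convex along geodesics}\quad\implies\quad\eqref{eq:EVI}\text{ is solvable from every point of }\overline{\dom f}.
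\end{equation}

Implication~\eqref{eq:generation} holds in Hadamard spaces \cite{Jost,Mayer,AGS} and under a lower curvature bound \cite{Petrunin,Savare,Ohta}; see also \cite{Lytchak} for Lipschitz functions and \cite{Sturm} for spaces with Ricci curvature bounds. It fails in normed spaces that are not Hilbertian \cite{OS,RT}. Thus some ``Riemannian'' property of the distance is needed, and two abstract versions of it have been particularly influential. Savar\'e \cite{Savare} assumes a local angle condition, together with \emph{semiconcavity} of $d^2$. Ohta and P\'alfia \cite{OP} assume \emph{semiconvexity} of $d^2$, together with the following \emph{commutativity}: for any two geodesics $\gamma,\eta:[0,1]\to X$ issued from a point $p$,
\begin{equation}\label{eq:OP}
\lim_{t\downarrow0}\frac{d^2(\gamma_t,\eta_1)-d^2(p,\eta_1)}{2t}=\lim_{r\downarrow0}\frac{d^2(\eta_r,\gamma_1)-d^2(p,\gamma_1)}{2r}.
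\end{equation}
In a Hilbert space, \eqref{eq:OP} is the symmetry of the inner product.

In both theories the second-order hypothesis has the same role. The first-order hypothesis controls the derivative of $d^2(\cdot,z)$ at one endpoint of a discrete step. The second-order one turns this derivative into a finite difference, with an error that is uniform in $z$. Uniformity is essential, because $z$ is later taken on another approximate solution. This leads to the question that we study here: in a complete metric space, does
\begin{equation}\label{eq:question}
\text{commutativity~\eqref{eq:OP} alone}\quad\implies\quad\eqref{eq:generation}~~?
\end{equation}

The question matters for the Wasserstein space $\PP(Y)$ over a base $Y$ with negative curvature or with branching geodesics, since there $d^2$ can be neither semiconvex nor semiconcave (Remark~\ref{rem:book}). The recent preprint \cite{Split} constructs flows beyond one-sided curvature bounds. In its Section~8.5, implication~\eqref{eq:generation} is listed as open already for the Wasserstein space over the hyperbolic plane, along with related questions over metric graphs.

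Our main result answers~\eqref{eq:question} in the affirmative (Theorem~\ref{thm:main}). It only uses a local and one-sided form of~\eqref{eq:OP}, which tolerates non-unique geodesics. We deduce that~\eqref{eq:generation} holds in $\PP(Y)$ for a large class of bases (Theorem~\ref{thm:Wasserstein}). This class contains all separable Hadamard spaces, all finite metric graphs and the hyperbolic plane. We also show that~\eqref{eq:OP} is necessary in uniquely geodesic spaces whose squared distance functions are semiconvex (Proposition~\ref{prop:converse}).

Let us describe the idea for $\lambda=0$. Take a point $x$ where $f$ has slope $s$, a point $z$ and a small number $\theta>0$. Near $x$, we compare $f(x)-f$ with a multiple of the tilted cone
\[
v=d(\cdot,x)-\theta\,\big(d(\cdot,z)-d(x,z)\big).
\]
From a point $p\neq x$, move towards $x$ with speed $1$ and towards $z$ with speed $\theta$. By commutativity the two cross terms in the derivative of $v$ cancel, so $v$ decreases at rate $1-\theta^2$, whatever the geometry at $p$ is. By convexity, $f$ increases at a rate of at most about $s+\theta\sigma$, where $\sigma=(f(z)-f(x))/d(x,z)$. It follows that $f(x)-f$ is at most about $(s+\theta\sigma)\,v/(1-\theta^2)$. Evaluated along a sequence of steepest descent, the term of order $\theta$ in this inequality is precisely~\eqref{eq:EVI}, with an error that is uniform in $z$.

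The passage from a comparison of descent rates to a comparison of values is the principle behind the determination of functions by their slopes \cite{PSV,TZ}. As in \cite{IZ}, we carry it out by means of Ekeland's principle. The new ingredients are the test function $v$ and the above cancellation.

\subsection{Preliminaries}

Throughout, $(X,d)$ is a complete metric space. A \emph{geodesic} is a curve $\gamma:[0,1]\to X$ with $d(\gamma_t,\gamma_r)=|t-r|\,|\gamma|$, where $|\gamma|:=d(\gamma_0,\gamma_1)$. Given $\lambda\in\R$, a function $f:X\to\R\cup\{+\infty\}$ is \emph{$\lambda$-convex} if any two points of $\dom f$ are joined by \emph{at least one} geodesic $\gamma$ such that
\[
f(\gamma_t)\leq(1-t)f(\gamma_0)+tf(\gamma_1)-\frac\lambda2t(1-t)|\gamma|^2,\qquad t\in[0,1].
\]
We call such a geodesic \emph{admissible}. From now on $f$ is proper, lower semicontinuous and $\lambda$-convex. For $x,z\in\dom f$ we set
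\[
G(x,z):=f(z)-f(x)-\frac\lambda2d^2(x,z),
\]
so that admissibility of a geodesic $\gamma$ from $x$ to $z$ reads
\begin{equation}\label{eq:admissible}
f(\gamma_t)\leq f(x)+t\,G(x,z)+\frac\lambda2t^2d^2(x,z),\qquad\text{that is,}\qquad G(x,\gamma_t)\leq t\,G(x,z).
\end{equation}
The \emph{slope} of $f$ at $x\in\dom f$ is
\[
s_f(x):=\limsup_{y\to x}\frac{(f(x)-f(y))_+}{d(x,y)}.
\]
It is $0$ at isolated points, and we put $s_f=+\infty$ outside $\dom f$. Letting $t\downarrow0$ in~\eqref{eq:admissible} gives $G(x,z)\geq-s_f(x)d(x,z)$ when $s_f(x)<+\infty$. Equivalently,
\begin{equation}\label{eq:slope}
f(z)\geq f(x)-s_f(x)\,d(x,z)+\frac\lambda2d^2(x,z),\qquad z\in X.
\end{equation}
If $x_n\to x$ and $s_f(x_n)\leq S$, passing to the limit in~\eqref{eq:slope} shows that $x\in\dom f$ and $s_f(x)\leq S$. Hence $s_f$ is lower semicontinuous on $X$.

We use Ekeland's principle \cite{Ekeland} in the following form. Let $\Phi$ be lower semicontinuous and bounded from below on a complete metric space, let $\Phi(y)<+\infty$ and let $\eps>0$. Then there is $p$ such that
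\begin{equation}\label{eq:Ekeland}
\Phi(p)+\eps\,d(p,y)\leq\Phi(y)\qquad\text{and}\qquad\Phi(q)\geq\Phi(p)-\eps\,d(p,q)\ \text{ for all }q.
\end{equation}
Applied to $f$ on a small closed ball around $y\in\dom f$, with $\eps$ large, it shows that the points of finite slope are dense in $\dom f$. By~\eqref{eq:slope}, $f$ is then bounded from below on bounded sets.

An \emph{$\EVI$ curve} of $f$ is a continuous curve $u:[0,+\infty)\to X$, with $u_t\in\dom f$ for $t>0$, that satisfies~\eqref{eq:EVI}. We need the following facts, valid in any metric space \cite[Theorems~3.3 and~3.5]{MS}.
\begin{itemize}
\item \textbf{Integral form.} A continuous curve $u$ in $\overline{\dom f}$ is an $\EVI$ curve if and only if $f\circ u$ is locally integrable on $(0,+\infty)$ and, for all $0<t_1<t_2$ and $z\in\dom f$,
\begin{equation}\label{eq:integral}
\frac12d^2(u_{t_2},z)-\frac12d^2(u_{t_1},z)\leq\int_{t_1}^{t_2}G(u_t,z)\,dt.
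\end{equation}
\item \textbf{Contraction.} Any two $\EVI$ curves satisfy
\begin{equation}\label{eq:contraction}
d(u_t,\tilde u_t)\leq e^{-\lambda t}d(u_0,\tilde u_0),\qquad t\geq0.
\end{equation}
\item \textbf{Energy identity.} If $u$ is an $\EVI$ curve, then $u$ and $f\circ u$ are locally Lipschitz on $(0,+\infty)$. Moreover, $-(f\circ u)'=|\dot u|^2=s_f(u)^2$ almost everywhere, where $|\dot u|$ is the metric speed.
\end{itemize}

\section{Weakly commutative spaces}

For a geodesic $\gamma$ and a point $z$ we write
\[
D_\gamma(z):=\limsup_{t\downarrow0}\frac{d^2(\gamma_t,z)-d^2(\gamma_0,z)}{2t}.
\]
By the triangle inequality, $|D_\gamma(z)|\leq|\gamma|\,d(\gamma_0,z)$.

When several geodesics join $\gamma_0$ to $z$, one cannot expect~\eqref{eq:OP} for all of them, even on a sphere. The relevant ones are those that are approximated by geodesics from $\gamma_t$ to $z$. This motivates the following definition.

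\begin{definition}[Weak commutativity]\label{def:weak}
The space $X$ is \emph{weakly commutative} if every point has a neighborhood $U$ with the following property. Let $\gamma$ be a geodesic with endpoints in $U$, let $z\in U$ and, for each $t\in[0,1]$, let $\eta^t$ be a geodesic from $\gamma_t$ to $z$. Then there are $r_j\in(0,1]$ and $t_j\in[0,1]$ such that $r_j\to0$, $t_j/r_j\to0$ and
\begin{equation}\label{eq:weak}
\limsup_{j\to\infty}\frac{d^2(\eta^{t_j}_{r_j},\gamma_1)-d^2(\gamma_0,\gamma_1)}{2r_j}\leq D_\gamma(z).
\end{equation}
\end{definition}

If~\eqref{eq:OP} holds, even only for triples of points in a neighborhood of each point, then $X$ is weakly commutative: take $t_j=0$. No uniformity is required in~\eqref{eq:weak}, and angles between geodesics need not exist.

\subsection{Relation with slopes and steepest descent}

The next comparison principle is the only place where Definition~\ref{def:weak} is used.

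\begin{lemma}[Comparison with tilted cones]\label{lem:cone}
Let $X$ be weakly commutative and let $x\in X$ satisfy $0<s:=s_f(x)<+\infty$. Let $R>0$ be such that the closed ball of center $x$ and radius $R$ lies in a set $U$ as in Definition~\ref{def:weak}. Let $z\in\dom f$ satisfy $d(x,z)=R$ and $\sigma:=G(x,z)/R\leq s$. For $\theta\in(0,\frac12]$ and $\rho\in(0,\frac R8]$, set
\[
v(y):=d(y,x)-\theta\big(d(y,z)-R\big),\qquad m:=|\lambda|+\frac sR,\qquad\Lambda:=\frac{s+\theta\sigma+9\rho m}{1-\theta^2}.
\]
Then $f(x)-f(y)\leq\Lambda\,v(y)$ for every $y\in X$ with $v(y)\leq\rho$.
\end{lemma}

\begin{proof}
By~\eqref{eq:slope} we have $|\sigma|\leq s$, so $\Lambda>0$. Note also that $d(\cdot,x)\leq2v$. Define
\[
\psi(w):=\Lambda w+4\Big(\frac s\rho+2|\lambda|\Big)(w-\rho)_+^2,\qquad\Phi:=f+\psi\circ v.
\]
The function $\psi$ is of class $\mathcal C^1$ and $\psi'\geq\Lambda$. On the set $\{v\geq2\rho\}$, inequality~\eqref{eq:slope} gives
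\[
f\geq f(x)-2sv-2|\lambda|v^2\geq f(x)-\Big(\frac s\rho+2|\lambda|\Big)v^2,
\]
and therefore $\Phi\geq f(x)$ there. The set $\{v<2\rho\}$ is bounded, so $\Phi$ is bounded from below on $X$.

Assume that the conclusion fails at some $y$, that is, $\Phi(y)<f(x)=\Phi(x)$. Let $p$ be given by~\eqref{eq:Ekeland} with $\eps:=\rho m/2$. Then $\Phi(p)<f(x)$. Hence $p\in\dom f$, $p\neq x$ and $v(p)<2\rho$. Setting $a:=d(p,x)$ and $b:=d(p,z)$, we get
\[
0<a\leq4\rho\leq R/2\leq b.
\]
In particular $p\in U$. Let $\gamma$ be an admissible geodesic from $p$ to $x$, and put
\[
c:=\frac{D_\gamma(z)}{ab},\qquad P:=\psi'(v(p))\geq\Lambda.
\]

\emph{Moving towards $x$.} Along a sequence $t\downarrow0$ that realizes $D_\gamma(z)$, we have $d(\gamma_t,z)=b+tac+o(t)$. Thus
\[
v(\gamma_t)=v(p)-ta(1+\theta c)+o(t).
\]
Take $q=\gamma_t$ in~\eqref{eq:Ekeland}, use~\eqref{eq:admissible}, divide by $ta$ and pass to the limit. We obtain
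\begin{equation}\label{eq:towards-x}
\frac{G(p,x)}a-P(1+\theta c)\geq-\eps.
\end{equation}

\emph{Moving towards $z$.} Each $\gamma_t$ lies in $\dom f$, so we can choose admissible geodesics $\eta^t$ from $\gamma_t$ to $z$. Let $r_j,t_j$ be given by Definition~\ref{def:weak} and set $q_j:=\eta^{t_j}_{r_j}$. Since $t_j=o(r_j)$,
\[
d(p,q_j)=r_jb+o(r_j),\qquad d(q_j,z)=b-r_jb+o(r_j),
\]
while~\eqref{eq:weak} gives $d(q_j,x)\leq a+r_jbc+o(r_j)$. Consequently,
\[
v(q_j)\leq v(p)+r_jb\,(c+\theta)+o(r_j).
\]
Moreover, $f(\gamma_{t_j})\leq f(p)+O(t_j)$, and admissibility of $\eta^{t_j}$ yields
\[
f(q_j)\leq(1-r_j)f(\gamma_{t_j})+r_jf(z)-\frac\lambda2r_jb^2+o(r_j)\leq f(p)+r_jG(p,z)+o(r_j).
\]
Taking $q=q_j$ in~\eqref{eq:Ekeland} and recalling that $\psi$ is increasing, we obtain
\begin{equation}\label{eq:towards-z}
\frac{G(p,z)}b+P(c+\theta)\geq-\eps.
\end{equation}

\emph{Cancellation.} Add $\theta$ times~\eqref{eq:towards-z} to~\eqref{eq:towards-x}. The unknown number $c$ disappears:
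\begin{equation}\label{eq:cancel}
\frac{G(p,x)}a+\theta\,\frac{G(p,z)}b\geq\Lambda(1-\theta^2)-(1+\theta)\eps>s+\theta\sigma+8\rho m.
\end{equation}
On the other hand, \eqref{eq:slope} gives $f(x)-f(p)\leq sa+\frac{|\lambda|}2a^2$. Hence $G(p,x)/a\leq s+|\lambda|a$. Using $|R-b|\leq a\leq b$ and $R\leq2b$, we also get
\begin{align*}
G(p,z)&=\sigma R+f(x)-f(p)+\frac\lambda2(R^2-b^2)\\
&\leq\sigma b+2sa+\frac{|\lambda|}2\big(a^2+3ab\big)\leq b\Big(\sigma+\frac{4sa}R+2|\lambda|a\Big).
\end{align*}
Since $\theta\leq\frac12$, the left-hand side of~\eqref{eq:cancel} is at most $s+\theta\sigma+2am\leq s+\theta\sigma+8\rho m$. This is a contradiction.
\end{proof}

We apply the lemma at approximate proximal points. Their properties are standard (see \cite{AGS,MS}), and we give the short argument.

\begin{lemma}\label{lem:prox}
Let $0<s:=s_f(x)<+\infty$. For all small $h>0$ there is $x_h\in\dom f\setminus\{x\}$ such that, as $h\downarrow0$,
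\begin{equation}\label{eq:prox}
\frac{d(x,x_h)}h\to s,\qquad\frac{f(x)-f(x_h)}{d(x,x_h)}\to s,\qquad s_f(x_h)\leq s(1-\lambda h)+o(h).
\end{equation}
\end{lemma}

\begin{proof}
If $1+\lambda h>0$, the function $f+\frac1{2h}d^2(x,\cdot)$ is bounded from below by~\eqref{eq:slope}. Let $x_h$ be given by~\eqref{eq:Ekeland} for this function and $\eps=h^2$, and set $\ell_h:=d(x,x_h)$. Then
\begin{equation}\label{eq:prox-slope}
s_f(x_h)\leq\ell_h/h+h^2.
\end{equation}
In particular $\ell_h>0$ when $h^2<s$. Testing~\eqref{eq:Ekeland} along an admissible geodesic from $x_h$ to $x$ gives $G(x_h,x)-\ell_h^2/h\geq-h^2\ell_h$. Together with~\eqref{eq:slope}, this yields
\begin{equation}\label{eq:prox-two}
\frac{\ell_h}h+\frac\lambda2\ell_h-h^2\leq\frac{f(x)-f(x_h)}{\ell_h}\leq s-\frac\lambda2\ell_h.
\end{equation}
Hence $\ell_h/h\leq(s+h^2)/(1+\lambda h)$. This shows that $x_h\to x$ and, by~\eqref{eq:prox-slope}, proves the third assertion. Since $s_f$ is lower semicontinuous, \eqref{eq:prox-slope} also gives $\liminf\ell_h/h\geq s$. The first assertion follows, and then so does the second, by~\eqref{eq:prox-two}.
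\end{proof}

The next proposition replaces the second-order hypotheses of \cite{Savare,OP}.

\begin{proposition}[Uniform first variation]\label{prop:uniform}
Let $X$ be weakly commutative and let $x$ and $x_h$ be as in Lemma~\ref{lem:prox}. Then, for every nonempty bounded set $B\subset\dom f$,
\[
\limsup_{h\downarrow0}\ \sup_{z\in B}\left[\frac{d^2(x_h,z)-d^2(x,z)}{2h}-G(x,z)\right]\leq0.
\]
\end{proposition}

\begin{proof}
Set $\ell_h:=d(x,x_h)$. For $z=x$ the bracket equals $\ell_h^2/(2h)$, which tends to $0$. For $z\in\dom f\setminus\{x\}$, define
\[
c_h(z):=\frac{d(x_h,z)-d(x,z)}{\ell_h}\in[-1,1],\qquad\sigma(z):=\frac{G(x,z)}{d(x,z)}\geq-s,
\]
and $e_h(z):=s\,c_h(z)-\sigma(z)\leq2s$. Since $\ell_h/h\to s$, the bracket equals $d(x,z)\,e_h(z)+o(1)$, uniformly on $B\setminus\{x\}$.

Fix $\theta\in(0,\frac12]$ so small that Lemma~\ref{lem:cone} applies with $R=\theta$. We claim that
\begin{equation}\label{eq:claim}
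\limsup_{h\downarrow0}\ \sup\{e_h(z):\ z\in\dom f,\ d(x,z)\geq\theta\}\leq2\theta s.
\end{equation}
Let $z'$ be the point at distance $\theta$ from $x$ on an admissible geodesic from $x$ to $z$. Then $\sigma(z')\leq\sigma(z)$ by~\eqref{eq:admissible}, and $c_h(z')\geq c_h(z)$ by the triangle inequality. Thus we may assume that $d(x,z)=\theta$. We may also assume that $\sigma:=\sigma(z)\leq s$, since otherwise $e_h(z)<0$.

Write $c:=c_h(z)$. With the notation of Lemma~\ref{lem:cone}, $v(x_h)=\ell_h(1-\theta c)\leq2\ell_h$. As soon as $16\ell_h\leq\theta$, the lemma with $\rho=2\ell_h$ gives
\[
(1-\theta^2)\,\frac{f(x)-f(x_h)}{\ell_h}\leq\Big(s+\theta\sigma+18\ell_h\big(|\lambda|+s/\theta\big)\Big)(1-\theta c).
\]
By~\eqref{eq:prox}, this implies $(1-\theta^2)s\leq(s+\theta\sigma)(1-\theta c)+o(1)$, where $o(1)$ does not depend on $z$. Expanding the product, we get
\[
\theta\,e_h(z)\leq\theta^2(s-\sigma c)+o(1)\leq2\theta^2s+o(1),
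\]
which proves~\eqref{eq:claim}.

If $0<d(x,z)<\theta$, then $d(x,z)e_h(z)\leq2\theta s$. So the upper limit in the statement is at most $2\theta s\max\{1,\sup_Bd(x,\cdot)\}$. It remains to let $\theta\downarrow0$.
\end{proof}

\subsection{Relation with curvature bounds}

To pass to spaces of measures we need a version of Definition~\ref{def:weak} in which the point $z$ is allowed to move. Given a complete separable geodesic space $Y$, we denote by $\Geo(Y)$ the set of its geodesics. It is complete and separable for the uniform distance $d_\infty$. For $\alpha,\beta\in\Geo(Y)$ and $t\in(0,1]$ with $\beta_0=\alpha_t$, we set
\[
Q(\alpha,t,\beta):=\frac{d^2(\alpha_t,\beta_1)-d^2(\alpha_0,\beta_1)}{2t}.
\]
The triangle inequality gives
\begin{equation}\label{eq:Qbound}
|Q(\alpha,t,\beta)|\leq|\alpha|\,\big(|\beta|+t|\alpha|\big).
\end{equation}

\begin{definition}[Stable commutativity]\label{def:stable}
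A complete separable geodesic space $Y$ is \emph{stably commutative} if the following two conditions hold.
\begin{enumerate}
\item[$(i)$] Every sequence of geodesics whose endpoints converge has a convergent subsequence in $\Geo(Y)$.
\item[$(ii)$] If $\alpha\in\Geo(Y)$, $t_j\in(0,1]$, $t_j\to0$, $\beta^j\to\beta$ in $\Geo(Y)$ and $\beta^j_0=\alpha_{t_j}$, then
\[
D_\beta(\alpha_1)\leq\liminf_{j\to\infty}Q(\alpha,t_j,\beta^j).
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:stable-weak}
A stably commutative space is weakly commutative.
\end{lemma}

\begin{proof}
Let $\gamma$, $z$ and $\eta^t$ be as in Definition~\ref{def:weak}, with $U=Y$. By $(i)$, $\eta^t$ converges to a geodesic $\eta$ along some sequence $t\downarrow0$. By $(ii)$, $D_\eta(\gamma_1)\leq D_\gamma(z)$. Put $r_j=1/j$ and choose $t_j\leq r_j^2$ with $d_\infty(\eta^{t_j},\eta)\leq r_j^2$. Then~\eqref{eq:weak} holds.
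\end{proof}

We say that a point $p$ is \emph{conical} if some ball centered at $p$ is isometric to a ball centered at the vertex of a Euclidean cone, with $p$ sent to the vertex. All points of a locally finite Euclidean polyhedron with its length metric are conical. The next result is the classical first variation formula (see \cite[Section~4.5]{BBI}) with a moving endpoint.

\begin{proposition}\label{prop:examples}
The following spaces are stably commutative:
\begin{enumerate}
\item[$(a)$] separable Hadamard spaces (complete $\mathrm{CAT}(0)$ spaces);
\item[$(b)$] complete locally compact geodesic spaces in which every point is conical, or has a neighborhood with curvature bounded above, or has a neighborhood with curvature bounded below, in the sense of Alexandrov.
\end{enumerate}
In $(b)$, both the alternative and the bound may depend on the point.
\end{proposition}

\begin{proof}
Condition $(i)$ follows from the convexity of the distance in case $(a)$, and from the Hopf--Rinow and Arzel\`a--Ascoli theorems in case $(b)$.

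Let us check $(ii)$. If $\alpha$ or $\beta$ is constant, both sides vanish, by~\eqref{eq:Qbound}. Otherwise, set $p:=\alpha_0=\beta_0$ and let $\omega$ be the upper angle between $\alpha$ and $\beta$. For $\delta\in(0,1]$,
\[
d(\beta_r,\alpha_1)-d(p,\alpha_1)\leq d(\beta_r,\alpha_\delta)-d(p,\alpha_\delta).
\]
Apply the law of cosines to the right-hand side, divide by $r$, and let $r\downarrow0$ and then $\delta\downarrow0$. This gives $D_\beta(\alpha_1)\leq-|\alpha||\beta|\cos\omega$.

Now fix a small $\delta>0$ and put $w_j:=\beta^j_\delta$, so that $w_j\to\beta_\delta\neq p$. Since $w_j$ lies on a geodesic from $\alpha_{t_j}$ to $\beta^j_1$,
\[
d(\alpha_{t_j},\beta^j_1)-d(p,\beta^j_1)\geq d(\alpha_{t_j},w_j)-d(p,w_j).
\]
Both distances on the left tend to $|\beta|$. Hence it is enough to find $\omega_j\in[0,\pi]$ such that $\liminf\omega_j\geq\omega$ and
\begin{equation}\label{eq:hinge}
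d(\alpha_{t_j},w_j)-d(p,w_j)\geq-t_j|\alpha|\cos\omega_j+o(t_j).
\end{equation}

Suppose that the curvature is bounded above near $p$, or that $p$ is conical. Let $\omega_j$ be the angle at $p$ between $\alpha$ and the geodesic from $p$ to $w_j$. Angles with a fixed vertex depend continuously on the endpoints, by \cite[Proposition~II.3.3]{BH} in the first case and by the formula for the cone metric in the second. So $\omega_j\to\omega$. Inequality~\eqref{eq:hinge} follows from the hinge comparison at $p$, which is an equality in a cone.

Suppose that the curvature is bounded below near $p$. Let $\omega_j$ be the angle at $\alpha_{t_j}$ between $\beta^j$ and $\alpha|_{[t_j,1]}$. The adjacent angle is $\pi-\omega_j$, and $\liminf\omega_j\geq\omega$ by lower semicontinuity of angles \cite[Section~4.3]{BBI}. The hinge comparison at $\alpha_{t_j}$ gives $d(p,w_j)\leq d(\alpha_{t_j},w_j)+t_j|\alpha|\cos\omega_j+o(t_j)$, which is~\eqref{eq:hinge}.
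\end{proof}

\section{Main result: Existence of flows in weakly commutative spaces}

We can now answer~\eqref{eq:question}.

\begin{theorem}\label{thm:main}
Let $X$ be a complete metric space that satisfies~\eqref{eq:OP} or, more generally, is weakly commutative. Let $\lambda\in\R$ and let $f:X\to\R\cup\{+\infty\}$ be proper, lower semicontinuous and $\lambda$-convex. Then every point of $\overline{\dom f}$ is the initial point of a unique $\EVI$ curve of $f$. These curves form a semigroup on $\overline{\dom f}$ satisfying~\eqref{eq:contraction}.
\end{theorem}

Proposition~\ref{prop:uniform} provides good steps at every point of finite slope, but gives no lower bound on their duration. We first assemble them into steps of any prescribed duration $\tau$, with an error of order $\tau^2$. The convergence of the resulting scheme then follows the usual pattern \cite[Chapter~4]{AGS}. General initial points are reached by density.

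\subsection{The case of an initial point of finite slope}

In this subsection $X$ and $f$ are as in Theorem~\ref{thm:main}, and $x_0$ is a fixed point with $s_f(x_0)<+\infty$. For $t\in[0,1]$, set
\[
S(t):=(s_f(x_0)+1)\,e^{(|\lambda|+1)t},\qquad L:=S(1)+1,
\]
\[
\Omega_t:=\{y\in X:\ d(x_0,y)\leq Lt,\ s_f(y)\leq S(t)\}.
\]
The sets $\Omega_t$ are closed and contained in $\Omega:=\Omega_1$. For $N\geq L$, let
\[
B_N:=\{z\in\dom f:\ d(x_0,z)\leq N\}\supset\Omega.
\]
By~\eqref{eq:slope}, $f$ is Lipschitz on $\Omega$. Hence there is $C_N>0$ such that
\begin{equation}\label{eq:Lip}
|G(y,z)-G(y',z)|+|G(z,y)-G(z,y')|\leq C_N\,d(y,y'),\qquad y,y'\in\Omega,\ z\in B_N.
\end{equation}
We put $K_N:=C_NL+1$. The next lemma is proved by a maximality argument of the type used for flow invariance in \cite{BB}.

\begin{lemma}[Steps of prescribed duration]\label{lem:step}
Let $0\leq t_0<t_0+\tau\leq1$ and $x\in\Omega_{t_0}$. There is $y\in\Omega_{t_0+\tau}$ such that $d(x,y)\leq L\tau$ and
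\[
\frac12d^2(y,z)-\frac12d^2(x,z)\leq\tau\,G(x,z)+K_N\tau^2,\qquad z\in B_N.
\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of pairs $(t,y)\in[0,\tau]\times X$ such that $y\in\Omega_{t_0+t}$, $d(x,y)\leq Lt$ and
\[
\frac12d^2(y,z)-\frac12d^2(x,z)\leq t\,\big(G(x,z)+K_N\tau\big),\qquad z\in B_N.
\]
This set contains $(0,x)$, and it is closed because $s_f$ is lower semicontinuous. Endow it with the complete metric $\max\{|t-t'|,d(y,y')/L\}$ and apply~\eqref{eq:Ekeland} to $(t,y)\mapsto-t$ with $\eps=\frac12$. We obtain $(t,y)\in\mathcal A$ such that
\begin{equation}\label{eq:maximal}
\text{no pair $(t+h,y')\in\mathcal A$ satisfies $h>0$ and $d(y,y')\leq Lh$.}
\end{equation}
It suffices to show that $t=\tau$. Assume that $t<\tau$.

If $s_f(y)>0$, let $y_h$ be the points given by Lemma~\ref{lem:prox} at $y$. If $s_f(y)=0$, let $y_h:=y$, and note that $G(y,\cdot)\geq0$ by~\eqref{eq:slope}. In both cases, for small $h\in(0,\tau-t)$ we have $d(y,y_h)\leq Lh$ and
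\[
s_f(y_h)\leq S(t_0+t)(1+|\lambda|h)+o(h)\leq S(t_0+t+h).
\]
Moreover, by Proposition~\ref{prop:uniform} (or because $G(y,\cdot)\geq0$) and by~\eqref{eq:Lip}, for small $h$ and all $z\in B_N$,
\[
\frac12d^2(y_h,z)-\frac12d^2(y,z)\leq h\,\big(G(y,z)+\tau\big)\leq h\,\big(G(x,z)+K_N\tau\big).
\]
Therefore $(t+h,y_h)\in\mathcal A$, which contradicts~\eqref{eq:maximal}.
\end{proof}

\begin{proposition}\label{prop:finite}
There is an $\EVI$ curve of $f$ starting at $x_0$.
\end{proposition}

\begin{proof}
Let $\tau=2^{-n}$. A \emph{$(\tau,K)$-chain for $B_N$} is a sequence $(x_i)_{0\leq i\leq1/\tau}$ in $\Omega$, starting at $x_0$, such that $d(x_i,x_{i+1})\leq L\tau$ and
\begin{equation}\label{eq:chain}
\frac12d^2(x_{i+1},z)-\frac12d^2(x_i,z)\leq\tau\,G(x_i,z)+K\tau^2,\qquad z\in B_N.
\end{equation}

Consider two $(\tau,K)$-chains $(x_i)$ and $(y_i)$ for $B_N$, and set $\delta_i:=d^2(x_i,y_i)$. Apply~\eqref{eq:chain} to the first chain with $z=y_i$, and to the second with $z=x_{i+1}$. Using~\eqref{eq:Lip} and the identity $G(x,y)+G(y,x)=-\lambda d^2(x,y)$, we get
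\[
\frac12(\delta_{i+1}-\delta_i)\leq\tau\big(G(x_i,y_i)+G(y_i,x_{i+1})\big)+2K\tau^2\leq-\lambda\tau\delta_i+(C_NL+2K)\tau^2.
\]
Since $\delta_0=0$, it follows by induction that
\begin{equation}\label{eq:two-chains}
d^2(x_i,y_i)\leq2(C_NL+2K)\,e^{2|\lambda|}\,\tau,\qquad0\leq i\leq1/\tau.
\end{equation}

By Lemma~\ref{lem:step}, for each $n$ there is a $(2^{-n},K_N)$-chain $(x^n_i)$ for $B_N$. Set $u^n_t:=x^n_{\lfloor2^nt\rfloor}$ for $t\in[0,1]$. Let $n'\geq n$ and $\tau=2^{-n}$. Summing~\eqref{eq:chain} over $2^{n'-n}$ consecutive steps and using~\eqref{eq:Lip}, we see that $(u^{n'}_{i\tau})_i$ is a $(\tau,2K_N)$-chain. Thus~\eqref{eq:two-chains} gives
\[
\sup_{t\in[0,1]}d(u^n_t,u^{n'}_t)=O(2^{-n/2}),\qquad\text{uniformly in }n'\geq n.
\]
So $u^n$ converges uniformly to an $L$-Lipschitz curve $u:[0,1]\to\Omega$ with $u_0=x_0$. A chain for $B_{N'}$, with $N'\geq N$, is also a chain for $B_N$. Hence, by~\eqref{eq:two-chains} again, $u$ does not depend on $N$.

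Given $z\in\dom f$, choose $N$ with $z\in B_N$. Sum~\eqref{eq:chain} between two dyadic times and let $n\to\infty$. In view of~\eqref{eq:Lip}, we obtain~\eqref{eq:integral} for dyadic times, and then for all $0\leq t_1<t_2\leq1$ by continuity. Since $u_1\in\Omega$ has finite slope, the construction can be repeated from $u_1$, and so on. The concatenated curve satisfies~\eqref{eq:integral} on $[0,+\infty)$, and $f$ is continuous along it. It is therefore an $\EVI$ curve.
\end{proof}

\subsection{The case of a general initial point}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\in\overline{\dom f}$ and choose points $x^n\to x$ of finite slope. Let $u^n$ be the $\EVI$ curve starting at $x^n$ given by Proposition~\ref{prop:finite}. By~\eqref{eq:contraction}, these curves converge locally uniformly to a continuous curve $u$ in $\overline{\dom f}$ with $u_0=x$.

The function $f$ is lower semicontinuous and bounded from below on bounded sets. Fatou's lemma then gives
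\[
\int_{t_1}^{t_2}f(u_t)\,dt\leq\liminf_{n\to\infty}\int_{t_1}^{t_2}f(u^n_t)\,dt.
\]
The right-hand side is finite, by~\eqref{eq:integral} for $u^n$. Hence $f\circ u$ is locally integrable and~\eqref{eq:integral} passes to the limit. So $u$ is an $\EVI$ curve. Uniqueness and the semigroup property follow from~\eqref{eq:contraction}.
\end{proof}

\subsection{A converse statement}

A space may carry very few semiconvex functions, so a converse requires an assumption that provides some. The next result is a metric counterpart of the obstruction found for normed spaces in \cite{OS,RT}.

\begin{proposition}\label{prop:converse}
Let $X$ be complete and uniquely geodesic. Assume that, for each $z\in X$, the function $\frac12d^2(\cdot,z)$ is $\lambda$-convex for some $\lambda\in\R$ depending on $z$. Then the conclusion of Theorem~\ref{thm:main} holds for all $\lambda$ and $f$ if and only if $X$ satisfies~\eqref{eq:OP}.
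\end{proposition}

\begin{proof}
Only the necessity of~\eqref{eq:OP} has to be proved. Let $\gamma$ and $\eta$ be nonconstant geodesics issued from $p$; otherwise both limits in~\eqref{eq:OP} are $0$. Set $f:=\frac12d^2(\cdot,\eta_1)$, and let $u$ be its $\EVI$ curve starting at $p$.

Since $s_f=d(\cdot,\eta_1)$, the energy identity shows that $d(u_t,\eta_1)=e^{-t}|\eta|$ and that $u|_{[0,t]}$ has length $(1-e^{-t})|\eta|$. By uniqueness of geodesics, $u_t=\eta_{1-e^{-t}}$. As $f$ is continuous, \eqref{eq:integral} also holds with $t_1=0$, and it yields $D_\eta(w)\leq G(p,w)$ for every $w\in X$.

Take $w=\gamma_t$ with $t>0$. We have $d(\cdot,\gamma_1)\leq d(\cdot,\gamma_t)+d(\gamma_t,\gamma_1)$, with equality at $p$. Hence $D_\eta(\gamma_1)\leq D_\eta(\gamma_t)/t$, and therefore
\[
D_\eta(\gamma_1)\leq\liminf_{t\downarrow0}\frac{G(p,\gamma_t)}t=\liminf_{t\downarrow0}\frac{d^2(\gamma_t,\eta_1)-d^2(p,\eta_1)}{2t}.
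\]
The same inequality holds with $\gamma$ and $\eta$ interchanged. Thus both limits in~\eqref{eq:OP} exist and are equal.
\end{proof}

\section{The case of Wasserstein spaces}

Let $\PP(Y)$ be the set of Borel probability measures on $Y$ with finite second moment, endowed with the quadratic Wasserstein distance $W$. On this space, our notion of $\lambda$-convexity is usually called weak displacement $\lambda$-convexity.

\begin{theorem}\label{thm:Wasserstein}
If $Y$ is stably commutative, then so is $\PP(Y)$. Consequently, the conclusion of Theorem~\ref{thm:main} holds for every proper lower semicontinuous $\lambda$-convex functional on $\PP(Y)$, and likewise on $\PP(\PP(Y))$ and on all further iterates. This applies, in particular, when $Y$ is
\begin{enumerate}
\item[$(a)$] a separable Hadamard space;
\item[$(b)$] a complete, connected, locally finite Euclidean polyhedron or metric graph;
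\item[$(c)$] a complete connected Riemannian manifold, with no bound on its curvature.
\end{enumerate}
\end{theorem}

We recall the description of geodesics \cite{Lisini,AG}. If $Y$ is a complete separable geodesic space, then so is $\PP(Y)$. A curve $(\mu_t)$ is a geodesic of $\PP(Y)$ if and only if there is a random element $\alpha$ of $\Geo(Y)$ such that $\alpha_t$ has law $\mu_t$ for all $t$ and $\E|\alpha|^2=W^2(\mu_0,\mu_1)$. We say that $\alpha$ \emph{represents} the geodesic.

In Definition~\ref{def:stable}$(ii)$ the geodesic $\alpha$ is fixed, and in a branching space it cannot be allowed to vary. The following standard lemma lets us treat a random geodesic with a fixed law as if it were fixed.

\begin{lemma}\label{lem:Lusin}
Let $(\alpha^j,\beta^j)$ converge in law to $(\alpha,\beta)$ in $\Geo(Y)\times\Geo(Y)$, and assume that all the $\alpha^j$ have the same law. Let $g$ be a bounded function on $\Geo(Y)\times\Geo(Y)$ that is universally measurable in the first variable and $k$-Lipschitz in the second. Then $\E\,g(\alpha^j,\beta^j)\to\E\,g(\alpha,\beta)$.
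\end{lemma}

\begin{proof}
Let $\eps>0$ and let $(\zeta_i)$ be dense in $\Geo(Y)$. By Lusin's theorem, there is a compact set $A$, of probability at least $1-\eps$ for the law of $\alpha$, on which all the functions $g(\cdot,\zeta_i)$ are continuous. Then $g$ is continuous on the closed set $A\times\Geo(Y)$. Extend this restriction to a continuous function $\tilde g$ with $|\tilde g|\leq\sup|g|$. The conclusion holds for $\tilde g$, and replacing $g$ by $\tilde g$ changes each expectation by at most $2\eps\sup|g|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Wasserstein}]
We check Definition~\ref{def:stable} for $\PP(Y)$. The remaining assertions then follow from Lemma~\ref{lem:stable-weak}, Proposition~\ref{prop:examples} and Theorem~\ref{thm:main}.

\emph{Condition $(i)$.} Let $\nu^j$ be geodesics of $\PP(Y)$ whose endpoints converge, and let $\beta^j$ represent $\nu^j$. The laws of $\beta^j_0$ and $\beta^j_1$ are tight. By condition $(i)$ in $Y$, the geodesics with endpoints in a given compact set form a compact subset of $\Geo(Y)$. So the laws of the $\beta^j$ are tight as well. Passing to a subsequence and using Skorokhod's theorem, we may assume that $\beta^j\to\beta$ almost surely.

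Fix $o\in Y$. The variables $d^2(o,\beta^j_0)+d^2(o,\beta^j_1)$ are uniformly integrable, because the endpoints converge for $W$. Hence so are the variables $\sup_rd^2(o,\beta^j_r)$, and $\E\,d_\infty^2(\beta^j,\beta)\to0$. It follows that $\nu^j$ converges uniformly to a geodesic represented by $\beta$.

\emph{Condition $(ii)$.} Let $\mu$ be a geodesic of $\PP(Y)$, let $t_j\to0$ be positive, and let $\nu^j\to\nu$ be geodesics with $\nu^j_0=\mu_{t_j}$. We may assume that $Q(\mu,t_j,\nu^j)$ converges. By the gluing lemma, there are random pairs $(\alpha^j,\beta^j)$ such that:
\begin{itemize}
\item the $\alpha^j$ have a common law and represent $\mu$;
\item $\beta^j$ represents $\nu^j$;
\item $\beta^j_0=\alpha^j_{t_j}$ almost surely.
\end{itemize}
By the first part of the proof, we may assume that $(\alpha^j,\beta^j)$ converges in law to a pair $(\alpha,\beta)$, where $\alpha$ represents $\mu$ and $\beta$ represents $\nu$. Moreover, $\alpha_0=\beta_0$ almost surely.

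Set $Q_j:=Q(\alpha^j,t_j,\beta^j)$. Since
\[
W^2(\mu_{t_j},\nu^j_1)=\E\,d^2(\alpha^j_{t_j},\beta^j_1)\qquad\text{and}\qquad W^2(\mu_0,\nu^j_1)\leq\E\,d^2(\alpha^j_0,\beta^j_1),
\]
we have $Q(\mu,t_j,\nu^j)\geq\E\,Q_j$. Similarly, $W^2(\nu_r,\mu_1)\leq\E\,d^2(\beta_r,\alpha_1)$, with equality for $r=0$. The quotients that define $D_\beta(\alpha_1)$ are bounded in absolute value by the integrable variable $|\beta|(|\alpha|+|\beta|)$. Thus Fatou's lemma gives $D_\nu(\mu_1)\leq\E\,D_\beta(\alpha_1)$. It remains to prove that
\begin{equation}\label{eq:last}
\E\,D_\beta(\alpha_1)\leq\liminf_{j\to\infty}\E\,Q_j.
\end{equation}

Fix $M>0$. For an integer $k\geq1$ and $\xi,\zeta\in\Geo(Y)$, let $g_k(\xi,\zeta)$ be the minimum of $k$ and
\[
\inf\Big\{\max\{Q(\xi,t,\zeta'),-M\}+k\,d_\infty(\zeta,\zeta'):\ 0<t\leq\tfrac1k,\ \zeta'\in\Geo(Y),\ \zeta'_0=\xi_t\Big\}.
\]
The functions $g_k$ take values in $[-M,k]$, are nondecreasing in $k$, and are $k$-Lipschitz in $\zeta$. For fixed $\zeta$, the sets $\{g_k(\cdot,\zeta)<c\}$ are projections of Borel sets, so they are universally measurable.

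We claim that $g:=\lim_kg_k(\xi,\zeta)\geq D_\zeta(\xi_1)$. Indeed, assume that $g<+\infty$. For large $k$ there are $t'_k\in(0,\frac1k]$ and a geodesic $\zeta^k$ issued from $\xi_{t'_k}$ such that
\[
\max\{Q(\xi,t'_k,\zeta^k),-M\}+k\,d_\infty(\zeta,\zeta^k)\leq g+\tfrac1k.
\]
This forces $\zeta^k\to\zeta$, and condition $(ii)$ in $Y$ proves the claim.

If $t_j\leq1/k$, then $\max\{Q_j,-M\}\geq g_k(\alpha^j,\beta^j)$. Lemma~\ref{lem:Lusin}, monotone convergence and the claim now give
\[
\liminf_{j\to\infty}\E\max\{Q_j,-M\}\geq\lim_{k\to\infty}\E\,g_k(\alpha,\beta)\geq\E\,D_\beta(\alpha_1).
\]
Finally, the variables $|\alpha^j|^2$ and $|\beta^j|^2$ are uniformly integrable, and by~\eqref{eq:Qbound} so are the $Q_j$. Letting $M\to+\infty$, we obtain~\eqref{eq:last}.
\end{proof}

\begin{remark}\label{rem:book}
Let $Y$ be the union of three Euclidean half-planes glued along their boundary line. It is a Hadamard space, so Theorem~\ref{thm:Wasserstein} applies to it. The Dirac masses show that $\PP(Y)$ contains a tripod. Hence $W^2$ is not semiconcave, and the local angle condition of \cite{Savare} fails. The space $\PP(Y)$ also contains $\PP(\R^2)$ as a convex subset, so $W^2$ is not semiconvex \cite[Example~9.1.5]{AGS}. Thus neither \cite{Savare} nor \cite{OP} covers this space.
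\end{remark}

\noindent\textbf{Open problems:} We do not know whether weak commutativity of $Y$ is enough for $\PP(Y)$ to be weakly commutative. The proof above uses both the compactness of geodesics and the moving endpoint in Definition~\ref{def:stable}. It would also be interesting to know whether Proposition~\ref{prop:converse} remains true without uniqueness of geodesics, with weak commutativity in place of~\eqref{eq:OP}.

\end{document}
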